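# The Dumont–Foata moment theorem from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gessel and Zeng proved that the six-parameter Dumont–Foata polynomials are the moments of shifted continuous dual Hahn polynomials. We give a short, self-contained proof, including the norms. We apply one differential operator to the powers of $z$ and to the powers of $z-1$. The only sum evaluated is the binomial expansion of $(z-1)^n$, and nothing is assumed about the continuous dual Hahn polynomials beyond their definition.

## 1. The theorem

Write $(u)_n=u(u+1)\cdots(u+n-1)$, and work over $R=\mathbb Q[\alpha,\bar\alpha,\beta,\bar\beta,\gamma,\bar\gamma]$. As in [GZ], the generalized Dumont–Foata polynomials $\Gamma_m$ are defined by

$$
\sum_{m\ge0}\Gamma_{m+1}t^m=
\cfrac{1}{1-\sigma_0t-\cfrac{\lambda_1t^2}{1-\sigma_1t-\cfrac{\lambda_2t^2}{1-\cdots}}},
\tag{1}
$$

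where

$$
\begin{aligned}
\sigma_n&=(\alpha+n)(\bar\beta+n)+(\beta+n)(\bar\gamma+n)+(\gamma+n)(\bar\alpha+n)-n(n+1),\\
\lambda_n&=n(\bar\alpha+\beta+n-1)(\alpha+\bar\gamma+n-1)(\bar\beta+\gamma+n-1).
\end{aligned}
$$

The monic continuous dual Hahn polynomials are defined by

$$
p_n(y^2;a,b,c)=(-1)^n(a+b)_n(a+c)_n\sum_{k=0}^n
\frac{(-n)_k(a+iy)_k(a-iy)_k}{k!\,(a+b)_k(a+c)_k}.
$$

Put $Z_n(x)=p_n(x+d;a,b,c)$, with

$$
\begin{aligned}
a&=\tfrac12(\alpha+\bar\alpha+\beta-\bar\beta+\bar\gamma-\gamma),&
b&=\tfrac12(\bar\alpha-\alpha+\beta+\bar\beta+\gamma-\bar\gamma),\\
c&=\tfrac12(\alpha-\bar\alpha-\beta+\bar\beta+\gamma+\bar\gamma),&
d&=\alpha\bar\alpha+\alpha(\beta-\bar\beta)-\bar\alpha(\gamma-\bar\gamma)-a^2.
\end{aligned}
$$

**Theorem 1** (Gessel–Zeng [GZ, Theorem 8]). *Let $\psi:R[x]\to R$ be the linear functional with $\psi(x^m)=\Gamma_{m+1}$. Then for all $m,n\ge0$,*

$$
\psi(Z_mZ_n)=n!\,(\bar\alpha+\beta)_n(\alpha+\bar\gamma)_n(\bar\beta+\gamma)_n\,\delta_{mn}.
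$$

This is an identity in $R$, so it holds for all values of the six parameters.

### Earlier proofs

Gessel and Zeng quote the three-term recurrence of $p_n$ from [KLS, (9.3.5)], substitute the parameters, and invoke the correspondence between recurrences, orthogonality and J-fractions. Under that correspondence the quoted recurrence is equivalent to the theorem, so it carries the difficulty. It can be obtained in several ways.

- It is a limit of the Wilson recurrence. In [GZ, §2] that recurrence is derived from two inductions for mixed moments, the Pfaff–Saalschütz sum and a coefficient extraction.
- It can be checked coefficientwise in a Newton basis. This means verifying a four-term identity in two indices; see [VZ, §2] for the general equations.
- It follows from Wilson's analytic orthogonality relation [W], which rests on a beta integral.

Dumont [D] originally defined $\Gamma_m$ combinatorially and conjectured (1). Randrianarivony [R] and Zeng [Z] showed that his polynomials satisfy recurrence (8) below. They then deduced (1), by a Stieltjes tableau and by Hankel determinants respectively. Josuat-Vergès [JV] gave a third deduction, using alternative tableaux and the matrix Ansatz.

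### What is new

The contribution is the proof in §2, which I have not found in the literature. It obtains orthogonality and the norms directly. It uses no recurrence for $Z_n$, no theorem of Favard, no Vandermonde or Saalschütz sum, and no integral, determinant or limit of parameters. The same operator gives the equivalence of (1) and (8) in a few lines (§3). Section 4, which is not needed for Theorem 1, gives short proofs of two other theorems of [GZ].

The ingredients have precedents. Tridiagonal actions of hypergeometric operators are studied in [IK, GIVZ], following Koornwinder [K]. Neretin [N, Lemma 4.2] uses a binomial expansion to obtain $p_n$ as an index hypergeometric transform. Identity (5) below is an algebraic counterpart of his lemma, with no transform to evaluate or invert. The use of weighted walks is due to Flajolet [F] and Viennot [V], and the part we need is proved here.

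## 2. Proof of Theorem 1

**Notation.** Put

$$
A=\bar\alpha+\beta,\qquad B=\alpha+\bar\gamma,\qquad C=\bar\beta+\gamma,\qquad
D=\alpha\bar\beta+\beta\bar\gamma+\gamma\bar\alpha,
$$

and let $u_n=(A+n)(B+n)$ and $v_n=n(C+n-1)$. The coefficients in (1) are then

$$
\sigma_n=D+n(A+B+C+2n-1),\qquad \lambda_{n+1}=u_nv_{n+1}.
$$

The definitions give $a+b=A$, $a+c=B$, $2a=A+B-C$ and $a^2+d=AB-D$. Hence

$$
e_k:=(a+k)^2+d=u_k-Ck-D,
\tag{2}
$$

and the definition of $Z_n$ reads

$$
Z_n(x)=\sum_{k=0}^n(-1)^{n-k}\binom nk(A+k)_{n-k}(B+k)_{n-k}\,N_k(x),
\qquad N_k(x)=\prod_{l=0}^{k-1}(x+e_l).
\tag{3}
$$

Let $\theta=z\,\frac{d}{dz}$, and define an operator on $R[z]$ by

$$
\boxed{\,X=(z-1)(\theta+A)(\theta+B)+C\theta+D.\,}
$$

**Step 1: powers of $z$.** Since $\theta z^k=kz^k$, equation (2) gives $(X+e_k)z^k=u_kz^{k+1}$. Starting from the constant polynomial $1$, we get

$$
N_k(X)\,1=(A)_k(B)_k\,z^k.
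\tag{4}
$$

By (3) and the binomial theorem,

$$
Z_n(X)\,1=(A)_n(B)_n\,(z-1)^n.
\tag{5}
$$

**Step 2: powers of $w=z-1$.** Since $\theta w^n=nw^n+nw^{n-1}$,

$$
(\theta+A)(\theta+B)w^n=u_nw^n+n(A+B+2n-1)w^{n-1}+n(n-1)w^{n-2}.
$$

Multiplying by $w$ and adding $(C\theta+D)w^n$ gives

$$
Xw^n=u_nw^{n+1}+\sigma_nw^n+v_nw^{n-1}.
\tag{6}
$$

Terms with a negative exponent have coefficient zero.

**Step 3: the moments.** Consider walks on $\{0,1,2,\dots\}$ in which an up, level or down step from $j$ has weight $u_j$, $\sigma_j$ or $v_j$ respectively. The weight of a walk is the product of its step weights. By (6), $(X^mw^n)|_{w=0}$ is the total weight of the $m$-step walks from $n$ to $0$.

Let $F_j(t)$ be the generating function, by length, of the walks from $j$ to $j$ that never go below $j$. Such a walk is a sequence of level steps at $j$ and excursions above $j$. Therefore

$$
F_j=\frac1{1-\sigma_jt-u_jv_{j+1}t^2F_{j+1}}.
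$$

So $F_0$ is the continued fraction (1), and

$$
\psi(p)=\bigl(p(X)\,1\bigr)\big|_{w=0}\qquad\text{for all }p\in R[x].
\tag{7}
$$

**Step 4: orthogonality.** By (5) and (7),

$$
\psi(x^mZ_n)=(A)_n(B)_n\,(X^mw^n)\big|_{w=0}.
$$

If $m<n$, there is no $m$-step walk from $n$ to $0$. If $m=n$, there is exactly one, of weight $v_n\cdots v_1=n!\,(C)_n$. Since $Z_m$ is monic of degree $m$, it follows that

$$
\psi(Z_mZ_n)=n!\,(A)_n(B)_n(C)_n\,\delta_{mn}
$$

for $m\le n$, and by symmetry for all $m,n$. ∎

*Remark.* In the original parameters,

$$
e_l=(\alpha+l)(\bar\alpha+l)+(\alpha+l)(\beta-\bar\beta)-(\bar\alpha+l)(\gamma-\bar\gamma).
$$

Thus (3) is the explicit formula stated in [GZ, Theorem 8], with two misprints corrected: $x^2$ and $\bar a$ there should be $x$ and $\bar\alpha$.

## 3. Consequences

**The recurrence for $Z_n$.** The map $p\mapsto p(X)1$ is injective by (4). Multiplying (6) by $(A)_n(B)_n$ and using (5) therefore gives

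$$
xZ_n=Z_{n+1}+\sigma_nZ_n+\lambda_nZ_{n-1}.
$$

This is the recurrence that the proof in [GZ] takes as input.

**The recurrence for $\Gamma_m$.** Let a superscript $+$ denote the substitution $(\alpha,\bar\alpha)\mapsto(\alpha+1,\bar\alpha+1)$. It sends $(A,B,C,D)$ to $(A+1,B+1,C,D+C)$. Since $\theta(zf)=z(\theta+1)f$, we have $X(zf)=zX^+f$. Apply $X^{m-1}$ to the identity $X1=ABz-e_0$ and set $z=1$. By (7),

$$
\Gamma_{m+1}=AB\,\Gamma_m^+-e_0\,\Gamma_m\qquad(m\ge1).
\tag{8}
$$

Together with $\Gamma_1=1$, this determines the sequence. So (1) and (8) define the same polynomials, as shown in [R, Z, JV] and [GZ, Proposition 9], and Theorem 1 holds under either definition.

**The weight function.** For $a,b,c>0$, de Branges's integral [AAR, §3.6] states that

$$
\frac{1}{2\pi\,\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)}
\left|\frac{\Gamma(a+iy)\Gamma(b+iy)\Gamma(c+iy)}{\Gamma(2iy)}\right|^2
$$

is a probability density on $y>0$. Multiplication by $N_k(y^2-d)=|(a+iy)_k|^2$ replaces $\Gamma(a+iy)$ by $\Gamma(a+k+iy)$. So $N_k(y^2-d)$ has mean $(A)_k(B)_k$, which equals $\psi(N_k)$ by (4) and (7). The $N_k$ form a basis, so $\Gamma_{m+1}$ is the mean of $(y^2-d)^m$.

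## 4. Two other theorems of Gessel and Zeng

The paper [GZ] has three further theorems. Its Theorem 17, on Askey–Wilson moments, follows at once from a telescoping identity and the Askey–Wilson integral, and I have no simplification to offer. The other two also have short proofs using a differential operator. In this section $a,b,c,d$ and $A,B,C$ are new parameters.

### Exponential generating functions of Wilson moments

The normalized Wilson moments $\mu_n(a)$ are determined by $\mu_0(a)=1$ and

$$
\mu_{n+1}(a)=\rho(a)\mu_n(a+1)-a^2\mu_n(a),\qquad
\rho(a)=\frac{(a+b)(a+c)(a+d)}{a+b+c+d}.
\tag{9}
$$

In terms of the defining integral, (9) is just $|\Gamma(a+1+iy)|^2=(a^2+y^2)|\Gamma(a+iy)|^2$.

**Theorem 2** ([GZ, Theorem 6]). *For $\epsilon\in\{0,1\}$ and $a=\epsilon/2$,*

$$
\sum_{n\ge0}\mu_n(a)\frac{t^{2n+\epsilon}}{(2n+\epsilon)!}
=\Bigl(2\sin\frac t2\Bigr)^{\epsilon}\,
{}_3F_2\!\left(\begin{matrix}a+b,\ a+c,\ a+d\\ a+b+c+d,\ \epsilon+\frac12\end{matrix};\ \sin^2\frac t2\right).
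$$

*Proof.* Put $s_j=(2\sin\frac t2)^j/j!$ and $s_{-1}=s_{-2}=0$. Differentiating twice gives $s_j''=s_{j-2}-(j/2)^2s_j$. Define formal power series

$$
E_n=\sum_{k\ge0}\rho(a)\rho(a+1)\cdots\rho(a+k-1)\,\mu_n(a+k)\,s_{2k+\epsilon}.
$$

By (9), $E_n''=E_{n+1}$. Hence $E_0^{(2n+\epsilon)}(0)=E_n^{(\epsilon)}(0)=\mu_n(a)$. As $E_0$ has the parity of $\epsilon$, it equals the left side. It equals the right side because $(2k+\epsilon)!=4^kk!\,(\epsilon+\frac12)_k$. ∎

### The S-fraction of Hahn moments

Let $A,B,C$ be indeterminates, and define a linear functional $L$ by $L\bigl((x+A)_k\bigr)=(A)_k(B)_k/(C)_k$.

**Theorem 3** ([GZ, Theorem 16]). *We have*

$$
\sum_{m\ge0}L(x^m)t^m=\cfrac1{1-\cfrac{\kappa_1t}{1-\cfrac{\kappa_2t}{1-\cdots}}},
$$

*where*

$$
\kappa_{2n+1}=\frac{(A+n)(B-C-n)(C+n-1)}{(C+2n-1)(C+2n)},\qquad
\kappa_{2n}=\frac{n(B+n-1)(C-A+n-1)}{(C+2n-2)(C+2n-1)}.
$$

*Proof.* Let $Y=(z-1)(\theta+A)$. Then $(Y+A+k)z^k=(A+k)z^{k+1}$, so $(Y+A)_k1=(A)_kz^k$. Thus $L(p)=\Lambda(p(Y)1)$, where $\Lambda$ is the linear functional with $\Lambda(z^k)=(B)_k/(C)_k$.

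Put $P_n={}_2F_1(-n,n+C-1;B;z)$ and $Q_n={}_2F_1(-n,n+C;B;z)$. For $n\ge1$,

$$
\Lambda(P_n)=\sum_{k=0}^n(-1)^k\binom nk\frac{(C+k)_{n-1}}{(C)_{n-1}}=0,
$$

since the $n$th difference of a polynomial of degree $n-1$ vanishes. So $L(x^m)$ is the coefficient of $P_0=1$ when $Y^mP_0$ is expanded in the basis $(P_n)$.

The two factors of $Y$ act as follows:

$$
\begin{aligned}
(C+2n-1)(\theta+A)P_n&=(A+n)(C+n-1)Q_n-n(C-A+n-1)Q_{n-1},\\
(C+2n)(z-1)Q_n&=(B-C-n)P_n-(B+n)P_{n+1}.
\end{aligned}
\tag{10}
$$

For the first relation, divide the coefficients of $z^k$, $0\le k\le n$, by that of $P_n$. What remains is the identity

$$
(C+2n-1)(A+k)=(A+n)(C+n+k-1)-(C-A+n-1)(n-k).
$$

In the second, the constant terms agree. For $1\le k\le n+1$, divide the coefficients of $z^k$ by $(-n)_{k-1}(n+C)_{k-1}/(k!\,(B)_k)$. What remains is

$$
\begin{aligned}
&(C+2n)\bigl[k(B+k-1)-(k-n-1)(C+n+k-1)\bigr]\\
&\qquad=(B-C-n)(k-n-1)(C+n-1)+(B+n)(n+1)(C+n+k-1).
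\end{aligned}
$$

Both sides are linear in $k$, and they agree at $k=n+1$ and at $k=1-n-C$. This proves (10).

Place $P_0,Q_0,P_1,Q_1,\dots$ at heights $0,1,2,3,\dots$. By (10), $L(x^m)$ is the total weight of the walks from $0$ to $0$ with $2m$ up or down steps, where the two weights between heights $j-1$ and $j$ have product $\kappa_j$. With $t$ marking pairs of steps, the decomposition of Step 3 gives $F_j=1/(1-\kappa_{j+1}tF_{j+1})$. ∎
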